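\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newcommand{\rs}{\hat r^{\,k}}
\newcommand{\ri}{\hat r^{\,k}_{\mathrm{ind}}}

\title{Induced size-Ramsey numbers of long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{induced size-Ramsey number} $\ri(C_n)$ is the least number of edges of a graph in which every $k$-edge-coloring produces a monochromatic induced cycle of length $n$. For large odd $n$, Brada\v{c}, Dragani\'c and Sudakov proved that $\ri(C_n)\le e^{O(k\log k)}n$, leaving open whether an exponential dependence on $k$ suffices. We show that it does, and we determine the base of the exponential: for all odd $n\ge n_0(k)$,
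\[\tfrac1{32}\,4^kn\le \ri(C_n)\le O(k^9)\,4^kn .\]
The same bounds hold for the ordinary size-Ramsey number.

For large even $n$ we prove $\ri(C_n)=O(k^2\log^7k)\,n$. This improves their bound $O(k^{102})\,n$ and is optimal up to the power of the logarithm.
\end{abstract}

\maketitle

\section{Introduction}

How sparse can a graph be if every coloring of its edges contains a monochromatic copy of a given graph? This question was raised by Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{efrs}, and paths and cycles have been its main test cases ever since.

\begin{definition}
The \emph{size-Ramsey number} $\rs(H)$ is the minimum number of edges of a graph $G$ such that every coloring of $E(G)$ with $k$ colors contains a monochromatic copy of $H$. If the copy must also be an induced subgraph of $G$, we obtain the \emph{induced size-Ramsey number} $\ri(H)\ge\rs(H)$.
\end{definition}

Beck~\cite{beck} proved that the size-Ramsey number of the path $P_n$ is linear in $n$, and the dependence on $k$ is now understood. Dudek and Pra\l at~\cite{dp} showed that $\rs(P_n)=\Omega(k^2)n$, Krivelevich~\cite{kriv} showed that $\rs(P_n)=O(k^2\log k)n$, and Beke, Li and Sahasrabudhe~\cite{bls} proved a matching lower bound. For induced paths, Dragani\'c, Glock and Krivelevich~\cite{dgk} and Dragani\'c and Keevash~\cite{dk} obtained upper bounds of the form $k^3(\log k)^{O(1)}n$. Here and below, $n$ is large in terms of $k$.

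Much less is known for cycles. Haxell, Kohayakawa and \L uczak~\cite{hkl} proved in 1995 that $\ri(C_n)$ is linear in $n$, with a constant coming from the regularity method. For the ordinary number, explicit constants were found by Javadi, Khoeini, Omidi and Pokrovskiy~\cite{jkop}. Javadi and Miralaei~\cite{jm} then showed that the parity of $n$ matters: the constant is polynomial in $k$ for even $n$, and lies between $\Omega(2^k)$ and $2^{O(k^2)}$ for odd $n$. The strongest upper bounds we know of for induced cycles, and for ordinary odd cycles, are due to Brada\v{c}, Dragani\'c and Sudakov.

\begin{theorem}[cf.~\cite{bds}]\label{thm:old}
Let $n$ be sufficiently large in terms of $k$. If $n$ is even, then $\ri(C_n)=O(k^{102})n$. If $n$ is odd, then $\ri(C_n)\le e^{O(k\log k)}n$ and $\rs(C_n)\le e^{O(k)}n$.
\end{theorem}

Their work leaves open whether the factor $\log k$ in the exponent can be removed, that is, whether the induced size-Ramsey number of long odd cycles is exponential in the number of colors. Our main result settles this problem and improves all three bounds in Theorem~\ref{thm:old}.

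\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for every $k\ge2$ and every $n\ge n_0(k)$,
\[
\ri(C_n)\le
\begin{cases}
C\,k^9\,4^k\,n&\text{if $n$ is odd,}\\
C\,k^2(\ln k)^7\,n&\text{if $n$ is even.}
\end{cases}
\]
\end{theorem}

By the lower bounds for paths, the exponent $2$ in the even case is best possible. An induced cycle contains all shorter induced paths, so we also obtain $\ri(P_n)=k^{2+o(1)}n$. The next proposition shows that the base $4$ in the odd case is best possible, even if the cycle need not be induced.

\begin{proposition}\label{prop:lower}
For every $k\ge 2$ and every odd $n\ge n_0(k)$ we have $\rs(C_n)\ge 4^kn/32$.
\end{proposition}

Thus, for long odd cycles, both $\rs(C_n)$ and $\ri(C_n)$ equal $(4+o(1))^kn$.

Our proof follows the plan that Martinsson and Steiner~\cite{ms} used to find cycles of all lengths modulo a given integer in expanders. They build a chain of cycles, each offering two routes of different lengths, and they restore expansion after each step with a removal lemma. The chain is then closed up, and the routes are chosen last. Related length-adjusting devices appear in the work of Liu and Montgomery~\cite{lm} and in~\cite{bds}; see also the survey~\cite{mont}.

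Two obstacles arise in our setting. First, the non-bipartite monochromatic expander that we can guarantee has expansion exponentially small in $k$. Growing a long induced path in it would cost a further exponential factor. We therefore use it only for the chain, which has polylogarithmic size. Almost all of the length is collected in a much better expander inside it, which may be bipartite. Second, shortest monochromatic paths may have chords in other colors. We connect by random walks instead, as Broder, Frieze and Upfal~\cite{bfu} did for routing in expanders. The neighborhood of each new segment is deleted with a delay of one round, so that the ends of the chain can always be steered into the expander that survives.

\medskip

\textbf{Structure of the paper.} Section~\ref{sec:not} fixes notation. Theorem~\ref{thm:main} and Proposition~\ref{prop:lower} are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:conc} lists two remaining questions.

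\section{Notation}\label{sec:not}

For a graph $F$, we write $v(F)$ and $e(F)$ for its numbers of vertices and edges, and $b(F)$ for the least number of edges whose deletion makes it bipartite. For $A,B\subseteq V(F)$, let $e_F(A,B)$ count the adjacent pairs in $A\times B$, and let $\vol(A)$ be the sum of the degrees in $A$. We say that $F$ has \emph{edge expansion} $\delta$ if $e_F(A,B)\ge\delta\min\{|A|,|B|\}$ for every partition $V(F)=A\cup B$. It has \emph{conductance} $\varphi$ if $e_F(A,B)\ge\varphi\min\{\vol(A),\vol(B)\}$ for every such partition. The \emph{double cover} $F\times K_2$ has vertex set $V(F)\times\{0,1\}$ and an edge $(x,0)(y,1)$ whenever $x$ and $y$ are adjacent in $F$.

We will work inside one host graph $G$. Unless stated otherwise, distances $\dist(\cdot,\cdot)$ are measured in $G$. We write $\Gamma[X]$ for the set of vertices at distance at most $1$ from $X$.

\section{Proofs}\label{sec:proofs}

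We begin with a volume version of the removal lemma in~\cite{ms}. Statements of this type are also known as expander pruning~\cite{sw}.

\begin{lemma}\label{lem:remove}
Let $F$ be a graph with vertex set $V$, no isolated vertices and conductance $\varphi\le1$. If $\vol(X)\le\varphi\vol(V)/20$, then there is $Y\supseteq X$ with $\vol(Y)\le\vol(V)/4$ such that $F-Y$ has edge expansion $\varphi/4$.
\end{lemma}

\begin{proof}
Choose a maximal, possibly empty, set $Z\subseteq V\setminus X$ with $\vol(Z)\le\frac23\vol(V)$ and $e_F(Z,V\setminus(X\cup Z))\le\frac\varphi4\vol(Z)$. Then
\[\tfrac\varphi2\vol(Z)\le e_F(Z,V\setminus Z)\le\tfrac\varphi4\vol(Z)+\vol(X).\]
So $\vol(Z)\le\vol(V)/5$, and $Y:=X\cup Z$ has volume at most $\vol(V)/4$. Let $V\setminus Y=A\cup B$ be a partition with $0<\vol(A)\le\vol(B)$, with volumes still taken in $F$. Then $\vol(Z\cup A)\le\frac35\vol(V)$, and the maximality of $Z$ gives $e_F(A,B)>\frac\varphi4\vol(A)\ge\frac\varphi4|A|$.
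\end{proof}

We also need the discrete Cheeger inequality.

\begin{lemma}[cf.~\cite{mohar}]\label{lem:cheeger}
If a graph has maximum degree at most $\Delta$ and edge expansion $\delta$, then the second smallest eigenvalue of its Laplacian is at least $\delta^2/(2\Delta)$.
\end{lemma}

From now on, $d$ is an integer exceeding a suitable absolute constant, and $N$ is sufficiently large in terms of $d$. The notation $o(1)$ refers to $N\to\infty$ with $d$ fixed. We put
\[
\lambda=\ln d,\quad p=\frac dN,\quad K=20000,\quad h=K\lambda^2,\quad R=\lceil(\ln\ln N)^2\rceil,\quad T=2\lceil(\ln N)^2\rceil .
\]

\begin{lemma}\label{lem:host}
Let $q$ be a positive integer with $100q\lambda\le d$. There is a graph $G$ on $N$ vertices such that:
\begin{itemize}
\item[(G1)] $G$ has maximum degree at most $2d$ and girth greater than $\sqrt{\ln N}$;
\item[(G2)] $e_G(A,B)\le16p|A||B|+12\lambda\max\{|A|,|B|\}$ for all $A,B\subseteq V(G)$;
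\item[(G3)] every partition of $V(G)$ into at most $q$ parts has at least $dN/(8q)$ edges inside its parts.
\end{itemize}
\end{lemma}

\begin{proof}
Start with the random graph $G(N,p)$. There are at most $(eN/s)^{2s}$ pairs $A,B$ with $\max\{|A|,|B|\}=s$. For such a pair, the number of edges with one end in $A$ and the other in $B$ is binomial with mean $\mu\le p|A||B|$. If (G2) fails for this pair, that number exceeds $t=8p|A||B|+6\lambda s$, which has probability at most $(e\mu/t)^t$. This is at most $d^{-6s}$, and for $s<N/d^2$ it is also at most $(ds/N)^{6s}$. In both ranges of $s$, the union bound gives $(e^2/d^2)^s$. So (G2) holds with probability at least $0.9$.

For a fixed partition, the expected number of edges inside the parts is at least $dN/(3q)$. By Chernoff's inequality, there are fewer than $dN/(6q)$ with probability at most $e^{-dN/(24q)}\le d^{-4N}$. There are at most $q^N\le d^N$ partitions, so with probability $1-o(1)$ this happens for none of them.

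The expected number of edges at vertices of degree greater than $2d$ is at most $dNe^{-d/3}$. The expected number of cycles of length at most $\sqrt{\ln N}$ is $N^{o(1)}$. Hence, with probability at least $0.9$, we can achieve (G1) by deleting at most $N\le dN/(24q)$ edges. The resulting graph satisfies all three properties.
\end{proof}

Fix such a graph $G$. We will often use that $R^4=o(\sqrt{\ln N})$, so that balls of radius $O(R^4)$ in $G$ induce trees and have $N^{o(1)}$ vertices. Applying (G2) with $A=B$ gives the following.
\begin{equation}\label{eq:large}
\text{Every subgraph of $G$ of average degree greater than $16\lambda$ has more than $N/d$ vertices.}
\end{equation}
Call a graph \emph{well-connected} if it has at least $N/d^3$ vertices, maximum degree at most $2d$ and edge expansion $d^{-3}$. The next lemma provides the expander in which the chain will be built.

\begin{lemma}\label{lem:weak}
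Let $F$ be a spanning subgraph of $G$ with $e(F)\ge2hN$. Then $F$ has a well-connected subgraph $H$ with $e(H)\ge h\,v(H)$ and minimum degree at least $3$. If $b(F)\ge2hN$, we may also require that $H\times K_2$ is well-connected.
\end{lemma}

\begin{proof}
Put $f(S)=b(F[S])$ if $b(F)\ge2hN$, and $f(S)=e(F[S])$ otherwise. In either case, $f(A\cup B)\le f(A)+f(B)+e_F(A,B)$ for disjoint $A,B$. Let $S$ be a minimal non-empty set with $f(S)\ge h|S|(1+|S|/N)$, and put $H=F[S]$. Then $e(H)\ge h|S|$, so $|S|>N/d$ by~\eqref{eq:large}. By minimality, every partition $S=A\cup B$ with $0<|A|\le|B|$ satisfies
\[e_H(A,B)\ge f(S)-f(A)-f(B)>2h|A||B|/N\ge|A|/d .\]
So $H$ has edge expansion $1/d$. Since $f$ vanishes on single vertices, every $x\in S$ has degree at least $f(S)-f(S\setminus\{x\})>h$.

Now suppose that $b(F)\ge2hN$, so that $b(H)\ge|S|$. Let $X\subseteq S\times\{0,1\}$ with $|X|\le|S|$, and let $\beta$ be the number of edges of $H\times K_2$ leaving $X$. Let $S_j$ be the set of vertices with exactly $j$ lifts in $X$. Note that $|S_2|\le|S_0|$, and that every edge of $H$ between different sets $S_j$ has a lift leaving $X$.

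If $|S_0|\ge|S|/2$, then $\beta\ge|S_1\cup S_2|/d\ge|X|/(2d)$. Otherwise $\beta\ge|S_0|/d$. In that case, split $S_1$ into two classes according to which lift lies in $X$. Every edge inside a class has a lift leaving $X$, and therefore
\[|X|\le|S|\le b(H)\le\beta+2d(|S_0|+|S_2|)\le5d^2\beta .\]
In both cases $\beta\ge|X|/d^3$.
\end{proof}

Inside $H$ we now find a part that withstands the deletion of the whole $G$-neighborhood of a long path. The first step of the proof is the usual expander decomposition (cf.~\cite{kvv}).

\begin{lemma}\label{lem:strong}
Let $H$ be a subgraph of $G$ with $e(H)\ge h\,v(H)>0$. There is a set $U\subseteq V(H)$ with the following property. To every $W\subseteq V(G)$ with
\[|W|\le\frac{2}{K^2\lambda^3p}\qquad\text{and}\qquad|W\setminus U|\le(\ln N)^5\]
one can assign a well-connected subgraph $F(W)$ of $H[U]$ which is disjoint from $\Gamma[W]$. Any two of these subgraphs, not necessarily distinct, share at least $N/(2d)$ vertices.
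\end{lemma}

\begin{proof}
Put $\varphi=1/(16\lambda)$ and start with $H$ as the only piece. While some piece has volume greater than $N/d$ and does not have conductance $\varphi$, split it along a violating partition and delete the crossing edges. Pay for them by charging $\varphi$ to each edge-end on the side of smaller volume. Whenever an edge-end is charged, the volume of its piece drops by at least half. So it is charged at most $1+\log_2(2d^2)\le4\lambda$ times, and at most $8\lambda\varphi\,e(H)=e(H)/2$ edges are deleted.

Some final piece therefore has average degree at least $h$. By~\eqref{eq:large} its volume exceeds $N/d$, so it has conductance $\varphi$. Let $H_0$ be this piece without its isolated vertices. Put $V_0=V(H_0)$ and $\pi(A)=\vol(A\cap V_0)/\vol(V_0)$, with volumes taken in $H_0$.

Let $B=\{x\in V_0:\pi(x)>p\}$. Then $|B|<1/p$, so (G2) gives $\vol(B)\le e_G(B,V_0)\le16\lambda|V_0|$. As $\vol(V_0)\ge h|V_0|$, we get $\pi(B)\le16/(K\lambda)$.

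For $0\le t\le p$, put $L_t=\{x\in V_0\setminus B:\pi(x)>t\}$. Since $\int_0^p|L_t|\,dt\le1$, property (G2) yields
\[
\sum_{\substack{x,y\in V_0\setminus B\\ xy\in E(G)}}\pi(x)\pi(y)=\int_0^p\!\!\int_0^pe_G(L_s,L_t)\,ds\,dt\le16p+24\lambda p\le28\lambda p .
\]
Let $U$ consist of those $x\in V_0\setminus B$ whose $G$-neighbors outside $B$ have total $\pi$-measure at most $K\lambda^2p$. By Markov's inequality, $\pi(V_0\setminus U)\le(16+28)/(K\lambda)$.

Given $W$, let $X=(V_0\setminus U)\cup(\Gamma[W]\cap V_0)$. We have $\pi(\Gamma[x]\setminus B)\le2K\lambda^2p$ for $x\in U$, and $\pi(\Gamma[x]\setminus B)\le(2d+1)p$ for every $x\in V(G)$. Hence
\[\pi(X)\le\frac{44}{K\lambda}+\frac4{K\lambda}+o(1)\le\frac{\varphi}{20}.\]
Apply Lemma~\ref{lem:remove} to $H_0$ and $X$, and put $F(W)=H_0-Y$. This graph has edge expansion $\varphi/4\ge d^{-3}$ and $\pi$-measure at least $3/4$. Two such graphs intersect in a subset of $U$ of measure at least $1/2$, which has at least $1/(2p)=N/(2d)$ vertices.
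\end{proof}

Next we find short paths and cycles without chords in $G$. Call a path or cycle \emph{straight} if any two of its vertices at distance at most $2R^2$ in $G$ have the same distance along it. Straight paths and cycles are induced subgraphs of $G$.

\begin{lemma}\label{lem:walk}
Let $F$ be a well-connected subgraph of $G$, and let $X\subseteq V(G)$ with $|X|\le(\ln N)^5$.
\begin{itemize}
\item[(a)] Let $u,v\in V(F)$ satisfy $\dist(u,v)\ge3R^3$ and $\dist(X,\{u,v\})\ge R$. Then $F$ contains a straight $u$--$v$ path $Q$ of length at most $T$ which avoids $\Gamma[X]$. Moreover, $\dist(x,Q)\ge R$ for every $x\in X$ with $\dist(x,\{u,v\})\ge R^2$.
\item[(b)] $F$ contains a straight cycle of length at most $T$ at distance at least $4R^3$ from $X$. If $F\times K_2$ is well-connected, this cycle can be chosen to be odd.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\tilde F=F\times K_2$ if we seek an odd cycle, and $\tilde F=F$ otherwise. Put $M=v(\tilde F)$. Consider the Markov chain on $\tilde F$ which moves along each incident edge with probability $1/(4d)$ and otherwise stays put. Its transition matrix $P$ is symmetric with eigenvalues in $[0,1]$. By Lemma~\ref{lem:cheeger}, there is $\gamma=\gamma(d)>0$ with $|P^i(x,y)-1/M|\le e^{-\gamma i}$ for all $x,y,i$. In particular,
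\begin{equation}\label{eq:mix}
\frac1{2M}\le P^i(x,y)\le\frac2M\quad\text{if }i\ge\frac T3,\qquad\qquad P^i(x,y)\le2e^{-\gamma t}\quad\text{if }t\le\min\{i,R^4\}.
\end{equation}
Given $\tilde u,\tilde v\in V(\tilde F)$, run the chain from $\tilde u$, conditioned on being at $\tilde v$ at time $T$. Let $x_0,\dots,x_T$ be its projection to $F$. We need two estimates.

First, let $Y\subseteq V(G)$ have distance at least $t$ from $\{x_0,x_T\}$, where $1\le t\le R^4$. The walk can visit $Y$ only at times $i\in[t,T-t]$. At such a time, the conditioned chain is at a given vertex $y$ with probability $P^i(\tilde u,y)P^{T-i}(y,\tilde v)/P^T(\tilde u,\tilde v)\le8e^{-\gamma t}$. Each vertex has at most two lifts, so
\begin{equation}\label{eq:hit}
\Pr(\text{the walk meets }Y)\le16\,T\,|Y|\,e^{-\gamma t}.
\end{equation}

Second, with probability $1-o(1)$,
\begin{equation}\label{eq:apart}
\dist(x_i,x_j)>2R^2\qquad\text{whenever }R^3\le j-i\le T-2R^3 .
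\end{equation}
Indeed, for fixed $i$ and $j$ the probability of failure is
\[\sum_{x,y}P^i(\tilde u,x)\,P^{j-i}(x,y)\,P^{T-j}(y,\tilde v)\big/P^T(\tilde u,\tilde v),\]
summed over the pairs whose projections have distance at most $2R^2$. By symmetry, assume $i\le T-j$. Then $j-i$ and $T-j$ are both at least $R^3$, and one of them is at least $T/3$. By~\eqref{eq:mix}, each term is at most $8e^{-\gamma R^3}P^i(\tilde u,x)$. The sum is therefore at most $16(2d+1)^{2R^2}e^{-\gamma R^3}=o(T^{-2})$, and~\eqref{eq:apart} follows.

(a) Take $\tilde u=u$ and $\tilde v=v$. Apply~\eqref{eq:hit} to $Y=\Gamma[X]$ with $t=R-1$. Apply it again, with $t=R^2-R$, to the union of the balls of radius $R$ around those $x\in X$ with $\dist(x,\{u,v\})\ge R^2$. Both bounds are $o(1)$, so some walk avoids both sets and satisfies~\eqref{eq:apart}. Since $\dist(u,v)\ge3R^3$, the inequality in~\eqref{eq:apart} also holds when $j-i>T-2R^3$.

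Erase loops to obtain a $u$--$v$ path $Q$ whose vertices form a subsequence of the walk. Two vertices of $Q$ at distance at most $2R^2$ in $G$ are joined by a subpath of length less than $R^3$. By the girth condition, this subpath is a shortest path in $G$. So $Q$ is straight.

(b) Let $Y$ be the set of vertices within distance $4R^3$ of $X$, and choose $u\in V(F)$ at distance at least $R^4$ from $Y$. Take $\tilde u=\tilde v=u$, or $\tilde u=(u,0)$ and $\tilde v=(u,1)$ if we seek an odd cycle. By~\eqref{eq:hit} with $t=R^4$, some closed walk $x_0,\dots,x_T$ avoids $Y$ and satisfies~\eqref{eq:apart}. In the second case it traverses an odd number of edges.

Let $i\le T/4$ be largest such that $x_i=x_{i'}$ for some $i'\ge T/2$. Let $j>T/4$ be smallest such that $x_j=x_{j'}$ for some $j'\ge T/2$; thus $j\le T/2$. By~\eqref{eq:apart}, we have $i'-i>T-2R^3$ and $j'-j<R^3$, and $x_i,x_j$ are distinct and non-adjacent. Erase loops from $x_i,\dots,x_j$ and from $x_{j'},\dots,x_{i'}$. By the choice of $i$ and $j$, the two resulting paths are internally disjoint, so they form a cycle $Z$.

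By~\eqref{eq:apart}, every discarded part of the walk is a closed walk of fewer than $2R^3$ steps. Such a walk lies in a tree and traverses an even number of edges, so $Z$ has the required parity. Finally, the vertices of $Z$ occur in the walk in cyclic order. By~\eqref{eq:apart}, two of them at distance at most $2R^2$ are joined by an arc of $Z$ of length less than $2R^3$. Hence $Z$ is straight.
\end{proof}

Our last lemma attaches such paths to an induced subgraph $J$ of $G$. Let $A\subseteq V(J)$ be a set of \emph{active} vertices. The \emph{tail} of $u\in A$ is the set of active vertices at distance less than $R$ from $u$. We call $u$ \emph{free} in either of the following cases:
\begin{itemize}
\item $u$ is isolated in $J$ and its tail is $\{u\}$;
\item $u$ has degree $1$ in $J$, and its tail is a path on $R$ vertices which starts at $u$ and whose other vertices have degree $2$ in $J$.
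\end{itemize}

\begin{lemma}\label{lem:join}
Let $J$ and $A$ be as above, with $|A|\le(\ln N)^5$. Let $F$ be a well-connected subgraph of $G$ disjoint from $\Gamma[V(J)\setminus A]$, and let $u,v\in V(F)$ be free vertices with $\dist(u,v)\ge3R^3$. Then we can shorten each of their tails by fewer than $R$ vertices, and join the two resulting tips by a path in $F$ of length between $2R$ and $T$, so that the new graph is again induced in $G$.

If the vertices of the new path are declared active, then every free vertex at distance at least $R^2$ from $\{u,v\}$ remains free. So does $v$, if it was isolated in $J$.
\end{lemma}

\begin{proof}
Let $X$ be $A$ without the two tails, and take $Q$ from Lemma~\ref{lem:walk}(a). The only vertices of $J$ which can lie in $\Gamma[V(Q)]$ are those in the two tails.

A vertex of $Q$ that is equal or adjacent to a vertex of the tail of $u$ has distance at most $R$ from $u$. As $Q$ is straight, it is among the first $R+1$ vertices of $Q$. The ball of radius $R$ around $u$ induces a tree, in which the tail and this initial segment are both paths starting at $u$. So $Q$ follows the tail for some $j<R$ edges, then leaves it and has no further contact with it. Delete the first $j$ vertices from both $J$ and $Q$, and do the same at $v$. The union of what remains is induced in $G$, and the remaining part of $Q$ has length at least $3R^3-2R\ge2R$.

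A free vertex at distance at least $R^2$ from $\{u,v\}$ has distance at least $R$ from $Q$, so its tail is unaffected. If $v$ was isolated, then by straightness its new tail consists of the last $R$ vertices of $Q$.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C_0$ be a sufficiently large absolute integer constant, and set
\[
(\sigma,q,d)=
\begin{cases}
(1,\ 2^k,\ C_0k^32^k)&\text{if $n$ is odd,}\\
(2,\ 1,\ \lceil C_0k(\ln k)^2\rceil)&\text{if $n$ is even.}
\end{cases}
\]
Then $\lambda=O(k\ln C_0)$ in the first case and $\lambda=O(\ln k\cdot\ln C_0)$ in the second. So in both cases $d\ge32kqh$. Let $n$ be large, put $N=\lceil K^2\lambda^3dn\rceil$, and take $G$ from Lemma~\ref{lem:host}. It has at most $dN=O(d^2\lambda^3n)$ edges, which is the claimed bound. Fix a $k$-coloring of $E(G)$.

Suppose that $n$ is odd. For each color class $F$, choose a bipartition of $V(G)$ with exactly $b(F)$ edges of $F$ inside its sides. The common refinement has at most $2^k$ parts. By (G3), some color class satisfies $b(F)\ge dN/(8kq)\ge2hN$. If instead $n$ is even, (G3) gives $e(G)\ge dN/8$. Then some color class contains a spanning bipartite graph $F$ with $e(F)\ge dN/(16k)\ge2hN$.

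In either case, apply Lemma~\ref{lem:weak} to $F$ to obtain a monochromatic well-connected graph $H$. For odd $n$ its double cover is well-connected, and for even $n$ it is bipartite. Let $U$ and the graphs $F(W)$ be given by Lemma~\ref{lem:strong}. By the choice of $N$, the first condition on $W$ in that lemma holds whenever $|W|\le2n$.

Put $m=3T$. A \emph{chain} is a subgraph of $H$ which is induced in $G$ and consists of the following parts, disjoint except at the indicated endpoints:
\begin{itemize}
\item cycles $Z_1,\dots,Z_m$ of length at most $T$, where $Z_i$ has two vertices $y_i,z_i$ dividing it into arcs whose lengths differ by exactly $\sigma$;
\item a path from $z_i$ to $y_{i+1}$ for each $i<m$;
\item two pendant paths, one at $y_1$ and one at $z_m$.
\end{itemize}
The two vertices of degree $1$ in a chain $J$ are its \emph{ends}. We write $\ell(J)$ for the length of the path between the ends which uses all the longer arcs.

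\medskip

\textbf{Claim 1.} There is a chain $J_0$ on $O((\ln N)^4)$ vertices whose ends have distance at least $3R^3$ and are free when all vertices are active.

\begin{proof}[Proof of Claim 1]
Applying Lemma~\ref{lem:walk}(b) repeatedly, we find straight cycles $Z_1,\dots,Z_m$ in $H$ of length at most $T$ and at pairwise distance at least $4R^3$. For odd $n$ we take them odd, and for even $n$ they are even because $H$ is bipartite. So each of them has two vertices dividing it into arcs whose lengths differ by $\sigma$.

Consider one such cycle $Z$ with its two vertices $y,z$. It is straight and longer than $\sqrt{\ln N}$, so $\dist(y,z)>2R^2$. Since $Z$ is induced and $H$ has minimum degree at least $3$, there is a path $y=w_0,w_1,\dots,w_R$ in $H$ with $w_1\notin V(Z)$.

Suppose that $x\in V(Z)$ and $\dist(w_i,x)\le R$. Then $\dist(y,x)\le2R$, so $Z$ contains a shortest $y$--$x$ path. Together with $w_i,\dots,w_0$, it forms a non-backtracking walk of length at most $3R$. By the girth condition, $\dist(w_i,x)=i+\dist(y,x)$. Thus the new path touches $Z$ only through the edge $yw_1$, and $\dist(w_R,Z)=R$.

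Attach such a path at $z$ as well. The two paths have distance at least $2R^2-2R\ge R^2$. Doing this for every cycle gives an induced subgraph of $G$ with $m$ components at pairwise distance at least $3R^3$. Its $2m$ vertices of degree $1$ are free and have pairwise distance at least $R^2$. We now join consecutive components by $m-1$ applications of Lemma~\ref{lem:join} with $F=H$, keeping all vertices active. There are never more than $m(2T+2R)=O((\ln N)^4)$ vertices, and the result is the desired chain.
\end{proof}

\textbf{Claim 2.} There are a chain $J$ with $n\le\ell(J)\le n+2T$, a set $A\subseteq V(J)$ of active vertices and a well-connected subgraph $F^*$ of $H$ such that:
\begin{itemize}
\item[(i)] $|A|\le\frac12(\ln N)^5$, and $F^*$ is disjoint from $\Gamma[V(J)\setminus A]$;
\item[(ii)] the ends of $J$ are free, lie in $F^*$, and have distance at least $3R^3$.
\end{itemize}

\begin{proof}[Proof of Claim 2]
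We construct triples $(J_i,A_i,F_i)$ satisfying (i) and (ii), starting with $(J_0,V(J_0),H)$. For $i\ge1$ we will have $F_i=F(V(J_{i-1}))$. For $i\ge0$, the chain $J_{i+1}$ will have at most $2T$ new vertices, all in $F_i$. Since $V(F_i)\subseteq U$ for $i\ge1$, every $J_i$ then has at most $v(J_0)+2T\le(\ln N)^5$ vertices outside $U$.

Suppose that $(J_i,A_i,F_i)$ is given and $\ell(J_i)<n$. Then $v(J_i)\le n+mT\le2n$, so $F_{i+1}:=F(V(J_i))$ is defined. It is disjoint from $\Gamma[V(J_i)]$ and shares at least $N/(2d)$ vertices with $F_i$. Among these common vertices, choose $u'$ and $v'$ at distance at least $3R^3$ from $A_i$ and from each other. Add them to $J_i$ as isolated active vertices.

Let $u,v$ be the ends of $J_i$. The vertices $u,v,u',v'$ are free, lie in $F_i$ and have pairwise distance at least $3R^3$. Use Lemma~\ref{lem:join} in $F_i$ to join $u$ to $u'$, and then $v$ to $v'$. This gives a chain $J_{i+1}$ with free ends $u',v'$ and
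\[\ell(J_i)<\ell(J_{i+1})\le\ell(J_i)+2T .\]

Now keep only the new vertices active, that is, put $A_{i+1}=V(J_{i+1})\setminus V(J_i)$. The tails of $u'$ and $v'$ contain no vertex of $A_i$, so they consist of new vertices, and $u',v'$ remain free. Hence (ii) holds for $F_{i+1}$. Every inactive vertex belongs to $J_i$, so (i) holds too. As $\ell(J_0)<n$, the first triple with $\ell(J_i)\ge n$ proves the claim.
\end{proof}

Apply Lemma~\ref{lem:join} once more, in $F^*$, to join the two ends of $J$. We obtain a closed chain of cycles in $H$ which is induced in $G$. The cycle running around it through all the longer arcs has some length $\ell^*$ with $n\le\ell^*\le n+3T$. If $n$ is even, then so is $\ell^*$, because $H$ is bipartite. In both cases, $t=(\ell^*-n)/\sigma$ is an integer with $0\le t\le m$.

Switching to the shorter arc in $Z_1,\dots,Z_t$ gives a monochromatic cycle of length exactly $n$. Every arc has length at least $2$, so this cycle arises from the closed chain by deleting vertices. It is therefore induced in $G$.
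\end{proof}

It remains to prove the lower bound. We combine the classical coloring by bipartite graphs with a simple judicious partition, in the spirit of Bollob\'as and Scott~\cite{bs}.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Put $q=2^{k-1}$, and let $F$ be a graph with at most $4^kn/32=q^2n/8$ edges. For large $n$, fewer than $n$ vertices have degree greater than $\sqrt n$. Let them form one part, and distribute the other vertices independently and uniformly among $q-1$ further parts.

The number of edges inside any one of the random parts has mean at most $e(F)/(q-1)^2\le n/2$ and variance at most $2\sqrt n\,e(F)=o(n^2)$. By Chebyshev's inequality, there is an outcome in which each of them spans fewer than $n$ edges. Then none of the $q$ parts contains $C_n$.

Label the parts by the elements of $\{0,1\}^{k-1}$. Color an edge between two parts by the first coordinate in which their labels differ, and give color $k$ to all edges inside parts. The first $k-1$ color classes are bipartite, so no color contains the odd cycle $C_n$.
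\end{proof}

\section{Conclusion}\label{sec:conc}

We have determined the induced and ordinary size-Ramsey numbers of long cycles up to a factor polynomial in $k$ for odd lengths, and polylogarithmic in $k$ for even lengths. We did not optimize the exponents $9$ and $7$. Two questions remain.

\begin{itemize}
\item What is the correct polynomial factor for odd $n$? A host graph must have chromatic number greater than $2^k$, and for a sparse random graph this requires average degree of order $k2^k$. Is $\rs(C_n)=\Theta(k4^k)n$ for large odd $n$?
\item In the odd case, our proof needs $n$ to be triply exponential in $k$. Does the bound $\ri(C_n)\le(4+o(1))^kn$ already hold for all $n\ge2^{ck}$, for some absolute constant $c$?
\end{itemize}

\end{document}
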